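\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{openquestion}{Open Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Cantor spectrum on the magnetic Sierpinski gasket]{Cantor spectrum for the magnetic Laplacian on the Sierpinski gasket: The Hofstadter-Sierpinski butterfly is a Julia set}
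\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the magnetic Laplacian on the infinite Sierpinski gasket graph, with flux $\alpha$ through upright triangles and $\beta$ through downright triangles. Chen and Guo showed that, apart from exceptional values, its spectrum lies in the filled Julia set of a 3-parameter map $\cU$. They conjectured that the spectrum contains the Julia set.

We prove that for all fluxes the spectrum is exactly the corresponding slice of the Julia set of $\cU$. This answers Bellissard's question on the dynamical and the actual spectrum. The spectrum is always a Cantor set together with a set of isolated eigenvalues, and the latter set is empty for almost all fluxes. Although its gaps are dense, the spectrum has Hausdorff dimension $1$, except when $\alpha,\beta\in\{0,\frac12\}$.
\end{abstract}

\maketitle
\tableofcontents

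\section{Introduction and main results}

An electron on the square lattice in a uniform magnetic field has band spectrum when the flux is rational, and Cantor spectrum when it is irrational \cite{AJ}. Plotted against the flux, these spectra form Hofstadter's butterfly \cite{Hof}. The Sierpinski gasket has no translation symmetry, but it admits an exact renormalization, called spectral decimation, which was worked out in the presence of a field in the 1980s \cite{Alexander, Ghez}. Bellissard \cite{Bel} asked whether the \emph{dynamical spectrum}, defined by the bounded orbits of the renormalization, equals the \emph{actual spectrum}. For the Fibonacci Hamiltonian the analogous equality is a theorem of S\"ut\H{o} \cite{Suto}.

Without a field the renormalization is a quadratic polynomial, and the spectrum is known completely \cite{FS, Tep}. The closest earlier work on the magnetic problem is that of Chen and Guo \cite{CG}. They solved the case of half-integer fluxes, which again reduces to polynomials. For general fluxes they proved that the spectrum, apart from exceptional values, lies in the filled Julia set of a 3-parameter map \cite[Theorem 3]{CG}. The inclusion of the Julia set in the spectrum was left as \cite[Conjecture 1.7]{CG}. To our knowledge it has also been unknown whether the spectrum can contain an interval. Numerical studies report extended states and gapless regimes \cite{Wang, BCN}.

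\textbf{In this paper we settle both questions for all fluxes}, and we determine when the spectrum has full Hausdorff dimension.

\subsection{The gasket and its magnetic Laplacian}

Let $G_0$ be the triangle with vertices $o=0$, $1$ and $e^{i\pi/3}$. Put
\[
G_{n+1}=G_n\cup(G_n+2^n)\cup(G_n+2^ne^{i\pi/3}),\qquad G_\infty=\bigcup_n G_n .
\]
These are subgraphs of the triangular lattice. Let $\alpha,\beta\in\T=\R/\mathbb Z$. Choose unit complex numbers $\omega_{xy}=\overline{\omega_{yx}}$ on the edges of the lattice, with counterclockwise holonomy $e^{2\pi i\alpha}$ around each upright unit triangle and $e^{2\pi i\beta}$ around each downright one. As in \cite{CG}, the flux through a hole of the gasket is thus the total flux of the lattice triangles that fill it. For $0\le n\le\infty$ the \textbf{magnetic Laplacian}
\[
(\cL_n^{(\alpha,\beta)}f)(x)=\frac1{\deg_{G_n}(x)}\sum_{y\sim x}\bigl(f(x)-\omega_{xy}f(y)\bigr)
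\]
is self-adjoint on $L^2(G_n,\deg)$. We write $\sigma(\alpha,\beta)$ for the spectrum of $\cL_\infty^{(\alpha,\beta)}$.

\subsection{The decimation map}

With $a=2\pi\alpha$, $b=2\pi\beta$ and $E=2(1-\lambda)$, set
\begin{gather*}
A=4E^2-1+2E\cos a+\cos(a+b),\qquad 64\,\mathcal D=8E^3-6E-2\cos b,\\
16\,\Psi=4E^2-1+2E\bigl(2e^{-ia}+e^{-i(2a+b)}\bigr)+e^{-2ia}+2e^{-i(a+b)} .
\end{gather*}
The map of \cite{CG} is defined at the points of $\T^2\times\R$ where $\Psi\neq0$, by
\[
\cU(\alpha,\beta,\lambda)=\Bigl(3\alpha+\beta+\frac{3\arg\Psi}{2\pi},\ \alpha+3\beta-\frac{3\arg\Psi}{2\pi},\ 1+\frac{A-64(1-\lambda)\mathcal D}{16|\Psi|}\Bigr).
\]
An orbit \emph{terminates} if it reaches a zero of $\Psi$. For given fluxes this happens for at most countably many $\lambda$ (Lemma \ref{lem:basic}). The \textbf{filled Julia set} $\cK(\cU)$ consists of the points whose orbit does not terminate and is bounded. The \textbf{Julia set} $\cJ(\cU)$ is its boundary in $\T^2\times\R$. The \textbf{dynamical spectrum} $\sigma_{\rm dyn}(\alpha,\beta)$ is the closure of $\{\lambda:(\alpha,\beta,\lambda)\in\cK(\cU)\}$.

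\subsection{Spectrum on the infinite gasket}

\begin{theorem}\label{thm:julia}
For all $\alpha,\beta\in\T$,
\[
\sigma(\alpha,\beta)=\{\lambda\in\R:(\alpha,\beta,\lambda)\in\cJ(\cU)\}.
\]
Moreover, if the orbit of $(\alpha,\beta,\lambda)$ does not terminate, then $\lambda\in\sigma(\alpha,\beta)$ if and only if the orbit is bounded.
\end{theorem}

This gives the inclusion conjectured in \cite{CG} together with its converse. No exceptional values have to be added or removed in the displayed equality. Its proof depends on our second result.

\begin{theorem}\label{thm:cantor}
For all $\alpha,\beta\in\T$, the set $\sigma_{\rm dyn}(\alpha,\beta)$ is a Cantor set contained in $\sigma(\alpha,\beta)$. Every other point of $\sigma(\alpha,\beta)$ is isolated, and has infinitely many linearly independent finitely supported eigenfunctions. In particular the spectrum is nowhere dense.

For Lebesgue almost every $(\alpha,\beta)\in\T^2$ there is no finitely supported eigenfunction, so that $\sigma(\alpha,\beta)=\sigma_{\rm dyn}(\alpha,\beta)$.
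\end{theorem}

In contrast with the square lattice, there are no bands at rational flux. It is asked in \cite[\S6]{CG} whether the finitely supported eigenfunctions are complete. By the last statement the answer is negative for almost all fluxes.

\begin{theorem}\label{thm:dim}
The Hausdorff dimension of $\sigma(\alpha,\beta)$ equals $1$ unless $\alpha,\beta\in\{0,\frac12\}$.
\end{theorem}

The four exceptions are genuine. In these cases the spectrum is, up to a countable set, a polynomial preimage of the Julia set of $\lambda(5-4\lambda)$; see \cite{Tep} and \cite[Corollary 1.3]{CG}. The derivative of this polynomial has modulus at least $\sqrt5$ on its Julia set, so the dimension is at most $\log4/\log5$. Hence an arbitrarily weak field makes the dimension jump to $1$. We do not determine the Lebesgue measure of the spectrum; see \S\ref{sec:open}.

\subsection{Method and related work}

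We iterate the Schur complement on the three corners of a cell, regarded as a rational function of the energy. This point of view is that of Sabot \cite{SabMem}. The device of transplanting approximate eigenfunctions between cells also appears in his work \cite{SabJFA, SabRandom}. For the Basilica group, Bedford, Dang, Grigorchuk and Lyubich \cite{BDGL} recently obtained a Cantor spectrum of positive measure from a different two-dimensional renormalization. We do not use their results.

The main difficulty here is an invariant circle which is neutral in the transverse direction. On it each cell acts as an ideal three-port circulator. Physical accounts of such networks, and of chiral edge modes on the gasket, can be found in \cite{Zhang, Fischer}. Orbits may linger near the circle indefinitely, and this is the source of Theorem \ref{thm:dim}. To open gaps we use two monotone quantities, exchanged by a duality, which drive certain orbits away from the circle.

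\subsubsection*{Organization}
In \S\ref{sec:dec} we set up the decimation and its duality. In \S\ref{sec:dyn} we compare the dynamical and the actual spectrum. The invariant circle is studied in \S\ref{sec:circle}. In \S\ref{sec:gaps} we show that the gaps are dense and complete the proofs of Theorems \ref{thm:julia} and \ref{thm:cantor}. Theorem \ref{thm:dim} is proved in \S\ref{sec:dim}.

\section{Spectral decimation in homogeneous coordinates}\label{sec:dec}

From now on the spectral parameter is $E=2(1-\lambda)$, and $\alpha,\beta$ are lifted to $\R$. Put $H_n(E)=\deg\cdot(\cL_n-\lambda)$, acting on $\ell^2(G_n)$. Let $\Sigma$ be the set of $E$ for which $H_\infty(E)$ is not invertible. Let $H_n^\circ(E)$ be the compression of $H_n(E)$ to the vertices other than the three corners.

The translates of $G_n$ which make up $G_\infty$ are its \emph{$n$-cells}. The connections on all $n$-cells, and their rotations by $2\pi/3$, are gauge equivalent.

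\subsection{Schur complement computation}

A \emph{triple} $Q=(d,u,v)$ is the $3\times3$ matrix $d-uS-vS^{-1}$, where $S$ is the cyclic shift. Its eigenvalues are
\[
q_j=d-u\zeta^j-v\zeta^{-j},\qquad \zeta=e^{2\pi i/3},\quad j=0,1,2 .
\]
It is \emph{real} if $d\in\R$ and $v=\bar u$. Replacing $(u,v)$ by $(\zeta u,\bar\zeta v)$ is a change of gauge which only permutes the $q_j$.

Given $\Phi\in\R$, write $w=e^{i\Phi}$. Let $\tau$ be a connection with holonomy $1$ around upright unit triangles and $w$ around downright ones. Place a copy of $Q$ on every $0$-cell, with $S$ the counterclockwise shift twisted by $\tau$, and call the sum $H[Q,\Phi]$. Then $H_n(E)$ is $H[Q_0,\Phi_0]$ on $G_n$, where
\[
Q_0=(E,\,e^{2\pi i\alpha/3},\,e^{-2\pi i\alpha/3}),\qquad \Phi_0=2\pi(\alpha+\beta).
\]

Consider a $1$-cell. By parallel transport, identify each corner with the midpoint that follows it counterclockwise. The sum of the three copies of $Q$ becomes
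\[
\begin{pmatrix} d&-(u+vP)\\ -(v+uP^{-1})&D\end{pmatrix},\qquad D=2d-uP-vP^{-1}.
\]
Here $P$ is the clockwise twisted shift of the inner triangle, so $P^3=\bar w$. On the corners, $P^{-1}$ is the shift twisted by the transport along the sides of the cell.

Write $P^{-1}=e^{i\Phi/3}S$. This defines a connection on the doubled lattice, with holonomy $1$ around upright triangles and $w^3\cdot w=w^4$ around downright ones. Eliminating the midpoints therefore turns $H[Q,\Phi]$ into $H[Q',4\Phi]$, where
\begin{equation}\label{eq:schur}
Q'=d-(u+vP)D^{-1}(v+uP^{-1}).
\end{equation}
Since $\adj D=(4d^2-uv)+(2du+wv^2)P+(2dv+\bar wu^2)P^{-1}$, we get
\begin{equation}\label{eq:rec}
(d',u',v')=\Delta^{-1}\bigl(d\Delta-T,\ e^{i\Phi/3}U,\ e^{-i\Phi/3}V\bigr),
\end{equation}
where
\begin{align*}
\Delta&=\det D=8d^3-6duv-\bar wu^3-wv^3,\\
T&=8d^2uv+2d(u^3+v^3)+(w+\bar w-2)u^2v^2,\\
U&=(4d^2-uv)u^2+2(2+\bar w)duv^2+v^4+2\bar wu^3v,\\
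V&=(4d^2-uv)v^2+2(2+w)du^2v+u^4+2wuv^3 .
\end{align*}

Put $\Phi_n=4^n\Phi_0$, and let $Q_n(E)=(d_n,u_n,v_n)$ be the $n$th iterate of $Q_0(E)$. It is the Schur complement of $H_n(E)$ on the corners, and
\begin{equation}\label{eq:det}
\det H_{n+1}^\circ=(\det H_n^\circ)^3\Delta_n .
\end{equation}
\emph{All quantities with a subscript $n$ are regarded as functions of $E$, extended by continuity.} A prime denotes one decimation step, and a dot denotes $d/dE$. Define
\[
\mu_n=\frac{\max(|u_n|,|v_n|)}{|d_n|}\in[0,\infty],\qquad K=\{E\in\R:\mu_n(E)\ge\tfrac12\text{ for all }n\}.
\]
The set $K$ is compact. We shall see that it is the dynamical spectrum, written in the variable $E$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] As $E\to\infty$ we have $d_n\sim E$ and $u_n,v_n=O(1)$. Also $u_n\not\equiv0$. Each eigenvalue of $Q_n$ is a real rational function with simple real poles, and has positive derivative between its poles.
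\item[(b)] If $E\in\R$ and $\mu_n(E)<\frac12$, then $\mu_k(E)\to0$ as $k\to\infty$.
\item[(c)] The orbit of $(\alpha,\beta,\lambda)$ under $\cU$ terminates for at most countably many $\lambda$. If it does not terminate, then every $H_n^\circ(E)$ is invertible, every $u_n(E)$ is nonzero, and the orbit is bounded if and only if $E\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertions follow by induction from \eqref{eq:rec}, which gives $|u_{n+1}|\sim|u_n|^2/(2|E|)$ for large real $E$. If $\im E>0$ then $\im H_n(E)\ge\im E$, and the Schur complement inherits this inequality. So the eigenvalues are rational functions which preserve the upper half-plane and the extended real line.

(b) For a real triple with $|u|=1$ and $r=|d|>2$,
\[
d\Delta-T\ge 8r^4-14r^2-6r=r(2r-3)(4r^2+6r+2),\qquad |U|\le4r^2+6r+2 .
\]
Hence $r_n=1/\mu_n$ satisfies $r_{n+1}\ge r_n(2r_n-3)$ whenever $r_n>2$. By continuity this includes the finitely many $E$ at which the recursion is singular.

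(c) To a real triple with $u\ne0$ and a flux $\Phi$, attach the point given by
\[
2\pi\alpha=3\arg u,\qquad 2\pi(\alpha+\beta)=\Phi,\qquad \lambda=1-\frac d{2|u|}.
\]
When $|u|=1$ we have $\Delta=64\mathcal D$, $T=2A$ and $U=16u^2\Psi$. So $\cU$ is induced by the polynomial map $(Q,\Phi)\mapsto(\Delta Q',4\Phi)$.

If $\Delta=0\neq U$, then $\Delta Q'$ has rank one by \eqref{eq:schur}. It is thus a multiple of some $(1,-\zeta^j,-\zeta^{-j})$, and $U$ vanishes at such triples. Therefore the orbit does not terminate if and only if $\Delta_n(E)$ and $U_n(E)$ are nonzero at every step. This excludes countably many $E$. For the others, \eqref{eq:det} shows that $H_n^\circ(E)$ is invertible. By homogeneity the last coordinate $\lambda_n$ of the $n$th iterate satisfies $|1-\lambda_n|=1/(2\mu_n(E))$. Now apply (b).
\end{proof}

We record two more consequences of \eqref{eq:schur}. First, the substitution
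\begin{equation}\label{eq:sym}
(\alpha,\beta,E)\mapsto(\alpha+\tfrac32,\beta-\tfrac32,-E)
\end{equation}
fixes every $\Phi_n$ and changes the sign of every $Q_n$.

Second, suppose that $w=1$. Where $P=\zeta^j$, we have $D=d+q_j$ and $(u+vP)(v+uP^{-1})=(d-q_j)^2$. Hence, up to the order of the eigenvalues,
\begin{equation}\label{eq:w1}
q_j'=\frac{q_j(3d-q_j)}{d+q_j},\qquad 3d=q_0+q_1+q_2,\qquad \Delta=\prod_j(d+q_j).
\end{equation}

\subsection{Duality}

The inverse of an invertible triple is the triple
\begin{equation}\label{eq:inv}
Q^{-1}=(d^\vee,u^\vee,v^\vee)=\frac{(d^2-uv,\,-du-v^2,\,-dv-u^2)}{\det Q}.
\end{equation}
Let $D^\vee=2d^\vee+u^\vee P+v^\vee P^{-1}$. This is the matrix $D$ of the \emph{dual pair} $(Q^{-1},\Phi+3\pi)$. The \emph{index} $\ind$ of a Hermitian matrix is its number of negative eigenvalues.

\begin{lemma}\label{lem:dual}
Let $Q$ be a real triple such that $Q$, $D$ and $D^\vee$ are invertible. Then $Q'=(\det Q)D^\vee D^{-1}$, the decimation of the dual pair is $(Q')^{-1}$, and
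\begin{equation}\label{eq:index}
\ind D+\ind D^\vee+\ind Q'=3\ind Q .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:schur} by $D$ and using \eqref{eq:inv} gives $Q'D=(\det Q)D^\vee$. The same formula for the dual pair gives the second assertion.

For the third, consider the form $Q\oplus Q\oplus Q$ on the disjoint union of the three $0$-cells of a $1$-cell. Its restriction to the functions which agree at the two copies of each midpoint is nondegenerate, of index $\ind D+\ind Q'$. The orthogonal complement with respect to the form consists of the functions $Q^{-1}g$, where $g$ vanishes at the corners and has opposite values at the two copies of each midpoint. There the form is represented by $D^\vee$.
\end{proof}

\section{The dynamical spectrum and the actual spectrum}\label{sec:dyn}

\subsection{The resolvent set}

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item[(a)] If $E\in\R$, $H_n^\circ(E)$ is invertible and $Q_n(E)$ is definite, then $H_N(E)$ is invertible for $n\le N\le\infty$.
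\item[(b)] If $E\in\C\setminus\Sigma$, there is $C$ such that, for all large $n$, $H_n^\circ(E)$ is invertible and
\[
C^{-1}\le|d_n(E)|\le C,\qquad |u_n(E)|+|v_n(E)|\le C2^{-n}.
\]
\end{enumerate}
In particular $K\subset\Sigma$.
\end{lemma}

\begin{proof}
(a) Eliminating the interiors of all $n$-cells leaves a sum of copies of $Q_n(E)$, which is uniformly definite.

(b) Let $\|H_\infty f\|\ge c\|f\|$ for all $f$. Suppose first that a function $f$ on $G_n$ vanishes near two of the corners. Rotating the third corner to $o$ gives $\|H_nf\|\ge c\|f\|$. If $f$ also vanishes at the third corner, place $f$ and $-f$ on two adjacent $n$-cells, with that corner at their common vertex. The two contributions to $H_\infty$ at this vertex cancel, so $\|H_n^\circ f\|\ge c\|f\|$.

Let $b_0,b_1,b_2$ be the barycentric coordinates on $G_n$, and put
\[
\chi_i=\frac{(b_i-\frac14)_+}{\sum_j(b_j-\frac14)_+}.
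\]
Then $\chi_i$ equals $1$ near the $i$th corner and $0$ near the other two. Its commutators with $H_n$ and $H_n^\circ$ have norm $O(2^{-n})$. Applying the preceding bounds to the functions $\chi_if$ shows that $H_n^{-1}$ and $(H_n^\circ)^{-1}$ are bounded uniformly for large $n$. Hence so are $Q_n$ and $Q_n^{-1}$, the latter being a compression of $H_n^{-1}$.

An off-diagonal entry of $Q_n$ has the form $-\langle e_i,(H_n^\circ)^{-1}e_j\rangle$, where $e_i$ is supported on the two neighbors of the $i$th corner. It equals $-\langle e_i,[\chi_i,(H_n^\circ)^{-1}]e_j\rangle$, which is $O(2^{-n})$. The bounds on $d_n$ follow.
\end{proof}

\begin{proposition}\label{prop:perfect}
The set $K$ is nonempty and has no isolated points.
\end{proposition}

\begin{proof}
By \eqref{eq:rec}, $\mu'=\frac12\mu^2(1+O(\mu))$ for complex triples with $\mu$ small. Fix $c<\frac12$ such that
\begin{equation}\label{eq:super}
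\mu_n\le c\quad\Longrightarrow\quad \tfrac14\mu_n^2\le\mu_{n+1}\le\mu_n^2 .
\end{equation}
By Lemmas \ref{lem:basic} and \ref{lem:res}, the increasing open sets $\{\mu_n<c\}$ exhaust the complement of $K$ in the Riemann sphere. If $K$ were empty, some $u_n/d_n$ would be bounded on the sphere and zero at infinity. This is impossible since $u_n\not\equiv0$.

Suppose that a closed disc $B$ meets $K$ only in its center $E_0$. Choose $N$ with $\mu_N\le c$ on $\partial B$, so that $\log\mu_n\le2^{n-N}\log c$ there for $n\ge N$. On any annulus $\{E\in B:|E-E_0|\ge r\}$ the function $\log\mu_n$ is subharmonic and negative for large $n$. The harmonic measure of $\partial B$ in this annulus tends to $1$ as $r\to0$. Therefore
\[
\limsup_{n\to\infty}2^{-n}\log\mu_n(E)\le2^{-N}\log c\qquad(E\in B\setminus\{E_0\}).
\]
For every $k\ge N$ we have $\mu_k(E_0)>c$, so $\mu_k(E)=c$ at some $E\in B\setminus\{E_0\}$. At that point \eqref{eq:super} gives $2^{-n}\log\mu_n(E)\ge2^{-k}\log(c/4)$ for all $n\ge k$. For large $k$ the two bounds are incompatible.
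\end{proof}

\subsection{The exceptional values}

\begin{proposition}\label{prop:isolated}
Every $E_0\in\Sigma\setminus K$ is isolated in $\Sigma$, and $\ker H_\infty(E_0)$ contains infinitely many linearly independent finitely supported functions.
\end{proposition}

\begin{proof}
Choose $n$ with $\mu_n(E_0)<\frac12$. Lemma \ref{lem:res}(a) applies on a punctured neighborhood of $E_0$. So there is $\eta>0$ such that no $\cL_N$, $n\le N\le\infty$, has spectrum within $\eta$ of $\lambda_0=1-E_0/2$, except at $\lambda_0$ itself.

Take a finitely supported $f$ with $\|(\cL_\infty-\lambda_0)f\|<\eta\|f\|$. Place copies of $f$ on two adjacent large cells, with $o$ at their common vertex. The resulting function satisfies the same inequality. Doing this at $k$ distant vertices shows that, for large $N$, the operator $\cL_N$ has at least $k$ eigenvalues within $\eta$ of $\lambda_0$. They all equal $\lambda_0$.

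A subspace of dimension at least $k-2$ of this eigenspace vanishes at the two corners other than $o$. Its elements, extended by zero, lie in $\ker H_\infty(E_0)$. As $k$ is arbitrary, the proposition follows.
\end{proof}

\begin{proposition}\label{prop:generic}
For almost every $(\alpha,\beta)$, the operator $\cL_\infty^{(\alpha,\beta)}$ has no finitely supported eigenfunction.
\end{proposition}

\begin{proof}
Such an eigenfunction exists if and only if some $\cL_N$ has an eigenfunction vanishing at the two corners $a_1,a_2\ne o$. For fixed $N$, this says that the functionals $f\mapsto(\cL_N^kf)(a_i)$, with $i=1,2$ and $0\le k<|G_N|$, have a nontrivial common kernel. That is the vanishing of finitely many real analytic functions of $(\alpha,\beta)\in\R^2$. So it suffices to find one pair of fluxes without finitely supported eigenfunctions. We look for it on the line $\alpha+\beta=0$, where decimation is the map $R:q\mapsto q'$ of \eqref{eq:w1}.

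\emph{Step 1: each $q'\ne0$ has finitely many preimages.} For given $d$, the coordinate $q_j$ of a preimage is a root of $q^2-(3d-q_j')q+dq_j'$. The product of $q_0+q_1+q_2-3d$ over the eight choices of roots is a polynomial in $d$. If there are infinitely many preimages, one of its factors must vanish identically for large $d$.

For large $d$ the two roots are $d\varphi(q_j'/d)$ and $3d-q_j'-d\varphi(q_j'/d)$. Here $\varphi(t)=t/3+\cdots$ solves $3\varphi=t+t\varphi+\varphi^2$, so the coefficient of each $t^k$, $k\ge1$, is positive. Exactly one chosen root, say the one with $j=0$, must be of the second kind. Comparing powers of $d$ gives
\[
q_1'+q_2'=4q_0',\qquad (q_1')^k+(q_2')^k=(q_0')^k\quad(k\ge2).
\]
The equations with $k=2,3$ force $q'=0$.

\emph{Step 2: passing through a zero of $\Delta$.} Suppose that $H_n^\circ(E)$ is invertible, and that $Q_n(E)$ satisfies $d+q_0=0$ and $d(d+q_1)(d+q_2)\ne0$. By Lemma \ref{lem:basic}(a), $\Delta_n$ has a simple zero at $E$. The eigenvalue $q_0'$ has a simple pole, while $q_1'$ and $q_2'$ are finite. Then $\Delta_{n+1}$ has a triple pole, and $H_{n+2}^\circ(E)$ is invertible by \eqref{eq:det}. By \eqref{eq:w1}, the eigenvalues of $Q_{n+2}(E)$ are
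\begin{equation}\label{eq:two}
\bigl(\tfrac34(q_1'+q_2'),\ 3q_1',\ 3q_2'\bigr).
\end{equation}
Normalizing $q=(-1,2+t,2-t)$, we find
\[
q_1'=\frac{(2+t)(1-t)}{3+t},\qquad q_2'=\frac{(2-t)(1+t)}{3-t}.
\]
These have no common zero, and their ratio is not constant.

\emph{Step 3.} Define $\widehat R$ on the real projective plane by $R$ where $\Delta\neq0$, and by \eqref{eq:two} and its analogs on the three lines $\Delta=0$. Note that $R(q)=0$ only if two of the $q_j$ vanish. Thus $\widehat R$ is defined outside a finite set, and it is finite-to-one. So only countably many of its orbits terminate.

The eigenvalues of $Q_0(E)$, up to a common factor, determine $\cos^2 2\pi\alpha$. We can therefore choose $\alpha$ so that the $\widehat R$-orbit of $Q_0(E)$ terminates for no real $E$. Then for each $E$ there are arbitrarily large $n$ with $H_n^\circ(E)$ invertible and $Q_n(E)\ne0$.

Let $f\ne0$ be a finitely supported element of $\ker H_\infty(E)$, and take such an $n$ large. Invertibility of $H_n^\circ(E)$ gives $f(o)\ne0$. Hence one column of $Q_n(E)$ vanishes, so $Q_n(E)=0$. This is a contradiction.
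\end{proof}

\section{A neutral invariant circle}\label{sec:circle}

\subsection{A change of variables}

For a real triple with $u\ne0$ put
\[
z=x+iy=d+\frac{u^2}v,\qquad p=\frac{u^3}{v^3}.
\]
Then $|p|=1$, $|z-d|=|u|$ and
\begin{equation}\label{eq:detQ}
\det Q=d(d^2-|u|^2)-2x|u|^2 .
\end{equation}
If $y\ne0$, then $(q_j-z)/(q_j-\bar z)=\zeta^{-j}u/v$. That is,
\begin{equation}\label{eq:cot}
q_j=x-y\cot(\phi_j/2),\qquad\text{where the $e^{i\phi_j}$ are the cube roots of $p$.}
\end{equation}
In this case $(z,p)$ determines the triple up to gauge, because $u^2/v=2iy/(1-\bar p)$. If $Q$ is invertible, \eqref{eq:inv} reads $v^\vee=-vz/\det Q$. Applying this twice gives
\begin{equation}\label{eq:zinv}
z(Q^{-1})=1/z(Q).
\end{equation}

Where $P$ has the eigenvalue $\xi$, formula \eqref{eq:schur} becomes
\begin{equation}\label{eq:sector}
q'=d-\frac{|u+v\xi|^2}{2d-u\xi-v\bar\xi}.
\end{equation}
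If the numerator vanishes, the denominator equals $2x$. Consequently:
\begin{equation}\label{eq:pole}
\begin{gathered}
\text{if $Q_n(E)$ is finite, $u_n(E)\ne0$, $x_n(E)\ne0$ and $D_n(E)$ is singular,}\\
\text{then $Q_{n+1}$ has a pole at $E$.}
\end{gathered}
\end{equation}

\begin{remark}
If $3\alpha+\beta=\frac12$ and $\lambda=1+\frac12\cos2\pi\alpha$, then $x_0=0$ and $\xi=-u_0/v_0$ is an eigenvalue of $P$. The numerator and denominator in \eqref{eq:sector} both vanish, and there is an eigenfunction supported on the inner triangle of any $1$-cell. So finitely supported eigenfunctions exist along this whole line of fluxes. This corrects the treatment of Case III in \cite[\S4]{CG}, on which we do not rely.
\end{remark}

\begin{lemma}\label{lem:z}
Let $Q$ be a real triple with $u\Delta V\ne0$, and put $W=V/(u^2v)$. Then
\begin{gather}
W=4z^2v/u^2-3z+(2w-1)\bar z,\label{eq:W1}\\
(z-\bar z)W=4x^2-4\bar pz^2+2w\bar z(z-\bar z),\label{eq:W2}\\
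z'=z-4x^2/W,\qquad p'=w^2\bar p\,(\overline W/W)^3,\label{eq:zp}\\
|u|^4\re W=-\Delta\,(|u|^2-d^2+dd').\label{eq:reW}
\end{gather}
\end{lemma}

\begin{proof}
Substituting $d=z-u^2/v$ in $V$ gives \eqref{eq:W1}. Multiplying by $z-\bar z=(1-\bar p)u^2/v$ gives \eqref{eq:W2}. The remaining formulas follow from \eqref{eq:rec}, from $U=\overline V$, and from the polynomial identities
\[
v(wU^2-TV)=\Delta\bigl(u^2V-(2duv+u^3+v^3)^2\bigr),\qquad uU+vV=2dT-2uv\Delta .
\]
Both are verified by comparing powers of $d$. Note that $2duv+u^3+v^3=2xuv$.
\end{proof}

By \eqref{eq:zp} the set $\{x=0\}$ is invariant, and $z$ is constant along its orbits. Modulo scaling it is a circle, parametrized by $p$.

\subsection{Two monotone quantities}

Call a pair $(Q,\Phi)$, with $Q$ real, \textbf{balanced} if $Q$, $D$ and $D^\vee$ are all invertible of index $1$. This notion is self-dual. By Lemma \ref{lem:dual}, $Q'$ is then invertible of index $1$ as well.

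\begin{proposition}\label{prop:mono}
Let $Q_0$ be any invertible real triple of index $1$ with $x_0<0$, let $\Phi_0\in\R$, and let $(Q_k,\Phi_k)$ be the successive decimations. Then there is a first $k\ge0$ for which $(Q_k,\Phi_k)$ is not balanced. For this $k$, the triple $Q_k$ is invertible of index $1$, and $x_k\ne0$.
\end{proposition}

\begin{proof}
Let $(Q,\Phi)$ be balanced. Then $\Delta<0$ and $\det Q<0$. Since $D$ and $D^\vee$ are indefinite, $|d|<|u|$ and $|d^\vee|<|u^\vee|$. The second elementary symmetric function of the eigenvalues of $Q^{-1}$ is
\[
3d/\det Q=3\bigl((d^\vee)^2-|u^\vee|^2\bigr)<0 .
\]
Hence $0<d<|u|$. Also $V\ne0$, because $Q'$ is not scalar. By \eqref{eq:reW} and \eqref{eq:zp},
\begin{equation}\label{eq:mono}
(Q,\Phi)\text{ balanced and }d'>0\quad\Longrightarrow\quad x'\le x .
\end{equation}

Next, $|z|\le2|u|$, so \eqref{eq:W1} gives $|W|\le14|z|$. By \eqref{eq:zp} we have $|(z'-z)W|=4x^2$. By \eqref{eq:W2} we have $|(z'-\bar z)W|\ge4|z|(|z|-|y|)\ge2x^2$. Thus
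\begin{equation}\label{eq:move}
\min\bigl(|z'-z|,\,|z'-\bar z|\bigr)\ge\frac{x^2}{7|z|}.
\end{equation}

Suppose that all the pairs $(Q_k,\Phi_k)$ are balanced. By \eqref{eq:mono} the negative sequence $\re z_k$ is nonincreasing. By duality and \eqref{eq:zinv}, so is the negative sequence $\re(1/z_k)$. Their product is $x_k^2/|z_k|^2\le1$, so both have finite negative limits. Hence $x_k$, $|z_k|$ and $|y_k|$ converge, with $\lim x_k\neq0$. This contradicts \eqref{eq:move}.

So the first unbalanced $k$ exists. Suppose that $x_k=0$. Then $k\ge1$ and $|d_k|\le|u_k|$. Since $\det Q_k<0$, \eqref{eq:detQ} gives $d_k>0$. Now \eqref{eq:mono} applies at every earlier step and yields $x_k\le x_0<0$, a contradiction.
\end{proof}

\subsection{Normal form near the circle}

Where $z$ is finite and $y\ne0$, define $\eps\in\R$ and $\kappa,\theta\in\R/2\pi\mathbb Z$ by
\[
\eps=x/y,\qquad e^{i\kappa}=-pw,\qquad\theta=\kappa+3\eps .
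\]
Let $\|\theta\|$ be the distance from $\theta$ to $0$, and put
\[
h_\Phi(\theta)=\sin\Phi+\cos\Phi\cot(\theta/2),\qquad\text{so that}\quad|h_\Phi(\theta)|\le\pi/\|\theta\| .
\]

\begin{lemma}\label{lem:normal}
There is $c>0$ with the following property. If $\theta\neq0$ and $|\eps|\le\min(c,\|\theta\|)$, then $z'=z+O(|y|\eps^2/\|\theta\|)$ and $y'/y>0$. The pair $(\theta',\eps')$ is a smooth function of $(\theta,\eps,\Phi)$, and
\begin{equation}\label{eq:normal}
\theta'=2\theta+\Phi-\tfrac32\eps^2\cot\tfrac\theta2+O\Bigl(\frac{|\eps|^3}{\|\theta\|}\Bigr),\qquad
\eps'=\eps-\eps^2h_\Phi(\theta)+O\Bigl(\frac{|\eps|^3}{\|\theta\|}\Bigr).
\end{equation}
The implied constants are absolute.
\end{lemma}

\begin{proof}
By \eqref{eq:W2}, $W=-2iywg$, where $g=1+i\eps-(1-i\eps)^2e^{-i\kappa}+\bar w\eps^2$. Since $w'=w^4$, \eqref{eq:zp} becomes
\[
z'/y=\eps+i-2i\bar w\eps^2/g,\qquad e^{i\kappa'}=-we^{-i\kappa}(\bar g/g)^3 .
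\]
By continuity in $E$, these formulas hold at every level wherever $z$ is finite and $yg\neq0$. Taylor expansion gives $g=e^{i\eps}(1-e^{-i\theta})(1+\chi)$, with
\[
\chi=\eps^2\Bigl(1+\frac{\bar w-\frac12}{1-e^{-i\theta}}\Bigr)+O\Bigl(\frac{|\eps|^3}{\|\theta\|}\Bigr)=O(|\eps|).
\]
As $(1-e^{-i\theta})^{-1}=\frac12-\frac i2\cot\frac\theta2$, the statements on $z'$ and $\eps'$ follow. Finally,
\[
\theta'=2\theta+\Phi+3(\eps'-\eps)-6\arg(1+\chi),
\]
and $\arg(1+\chi)=\eps^2\bigl(\frac14\cot\frac\theta2-\frac12h_\Phi(\theta)\bigr)+O(|\eps|^3/\|\theta\|)$.
\end{proof}

Given $\Phi$ and a point $t_0$ of the circle, the \emph{model orbit} is $t_{j+1}=2t_j+4^j\Phi$. Put
\[
S_m(t_0)=\sum_{j<m}h_{4^j\Phi}(t_j).
\]
We call $t_0$ \emph{$\rho$-clear for $m$ steps} if $\|t_j\|\ge\rho$ for $0\le j<m$. An arc is $\rho$-clear if all its points are.

Fix $m$ and $\rho$. Suppose that $\theta_n(E)$ is $\rho$-clear for $m$ steps, with $\Phi=\Phi_n$, and that $\eps_n(E)\ne0$ is small. By Lemma \ref{lem:normal} the signs of $x$ and $y$ are preserved during these steps, and
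\begin{equation}\label{eq:shadow}
\theta_{n+j}=t_j+O(|\eps_n|),\qquad \frac1{\eps_{n+j}}=\frac1{\eps_n}+S_j(\theta_n)+O(|\eps_n|)\qquad(j\le m).
\end{equation}
The required smallness and the constants depend only on $m$ and $\rho$. From now on $\ell_0=1/20$.

\begin{lemma}\label{lem:model}
The following hold uniformly in $\Phi$.
\begin{enumerate}
\item[(a)] An arc of length $\ell\le\ell_0$ has a subarc which is $\ell/21$-clear for $6$ steps, and whose image after these steps has length $64\ell/21>3\ell$.
\item[(b)] There is $m_0$, and for each $m\ge m_0$ a number $\rho_m>0$, with this property. If $\Gamma$ is an arc of length $\ell_0$, then every arc of length at most $\rho_m$ is the image after $m$ steps of a $\rho_m$-clear subarc of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $j<6$, at most one point of the arc has $t_j=0$. Take an open subarc of length $\ell/7$ free of these points, and then its middle third.

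(b) Let $O_m$ be the set of points which are not of the form $t_m$, with $t_0$ interior to $\Gamma$ and $t_0,\dots,t_{m-1}\ne0$. Once $2^m\ell_0>2\pi$ we have $|O_m|\le m$. A point lies in $O_{m+1}$ if and only if both of its preimages lie in $O_m\cup\{0\}$. So $|O_{m+1}|\le(|O_m|+1)/2$, and after a bounded time $|O_m|\le1$.

From then on, $O_{m+1}$ is nonempty only if $O_m=\{\pi\}$, and in that case $O_{m+1}=\{4^m\Phi\}$. The numbers $4^m\Phi$ and $4^{m+1}\Phi$ cannot both equal $\pi$ modulo $2\pi$. Hence $O_{m+3}$ and all later sets are empty. The uniform constant $\rho_m$ is obtained by compactness in $\Gamma$, $\Phi$ and the center of the target arc.
\end{proof}

\begin{definition}
A \textbf{piece} of level $n$ and height $\eta$ is a compact interval $J$ of energies on which $z_n$ is finite, $y_n\ne0$ and $0<|\eps_n|\le\eta$. It lies \emph{over} the image of $J$ under a continuous lift of $\theta_n$. Its \emph{width} is the length of this image.
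\end{definition}

On a piece, $x_n$ and $y_n$ have constant signs. A piece over an arc contains a piece over each closed subarc. Lemma \ref{lem:model}(b) and \eqref{eq:shadow} give the following.

\begin{corollary}\label{cor:cover}
There is $\rho_*\in(0,\ell_0)$ such that, for small $\eta$, a piece of level $n$, width $\ell_0$ and height $\eta$ contains a piece of level $n+m_0$ and height $2\eta$ over any given closed arc of length at most $\rho_*$. The signs of $x$ and $y$ are unchanged.
\end{corollary}

The next proposition produces pieces from a single point on the circle, even if the orbit of that point hits the singularity $\theta=0$.

\begin{proposition}\label{prop:pieces}
Suppose that $z_n(E_0)\in i\R\setminus\{0\}$ for some real $E_0$. Then every neighborhood of $E_0$ contains pieces of level at least $n$, width $\ell_0$ and arbitrarily small height.
\end{proposition}

\begin{proof}
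By Lemma \ref{lem:basic}(a), the quantity $(1-\cos\phi_j)\dot q_j=2y^2\dot q_j/|q_j-z|^2$ has a positive limit at $E_0$, also when $q_j$ has a pole there. Differentiating \eqref{eq:cot} and using $\dot x=y\dot\eps$, we get at $E_0$
\begin{equation}\label{eq:cone}
\tfrac13y\dot\theta>\dot x\cos\phi_j+\dot y\sin\phi_j\qquad(j=0,1,2).
\end{equation}
The largest right side is at least $|\dot z|/2$. Hence $y\dot\theta>0$, and the slope $s=\dot\eps/\dot\theta$ satisfies $|s|<\frac23$.

It follows that Lemma \ref{lem:normal} applies on a punctured neighborhood of $E_0$. Letting $E\to E_0$, we find $z'=z$, $\theta'=2\theta+\Phi$ and
\[
s'=\frac s2\quad\text{if }\theta(E_0)\ne0,\qquad\qquad s'=\frac{s(1-2s\cos\Phi)}{2-3s^2}\quad\text{if }\theta(E_0)=0 .
\]
So the hypothesis and \eqref{eq:cone} persist at all later levels.

We claim that $|s|<\frac13$ after at most two steps. This is clear if $\theta(E_0)\ne0$ or $\theta'(E_0)\ne0$. Otherwise $w=1$ and $p=-1$, and \eqref{eq:cone} with $\phi_j=\pi$ gives $s>-\frac13$. If moreover $s\ge\frac13$, then $|s'|=s|1-2s|/(2-3s^2)<\frac13$. This proves the claim. On $[0,\frac13)$ the function $(1+2t)/(2-3t^2)$ is increasing and less than $1$. Hence the slopes tend to $0$.

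Let $\delta>0$ be small, and go to a level at which $|s|<\delta/4$. There $x$ has finitely many zeros, since $x\sim E$ at infinity. For all small $\ell$ we thus get a piece close to $E_0$, over $\theta(E_0)+[\ell,2\ell]$, of height $\delta\ell$.

Restrict it to the subarc given by Lemma \ref{lem:model}(a). By \eqref{eq:normal}, in six steps $\theta$ deviates from the model orbit by $O(\delta^2\ell)$, and $\eps$ is multiplied by $1+O(\delta)$. We obtain a subpiece of width $3\ell$ and height $2\delta\ell$. Repeat until the width is at least $\ell_0$, and then trim it to $\ell_0$. The final height is at most $3\delta\ell_0$.
\end{proof}

\section{Density of the gaps}\label{sec:gaps}

\begin{proposition}\label{prop:nowhere}
The set $K$ contains no interval.
\end{proposition}

Suppose, until the end of \S\ref{sec:nondyadic}, that $K$ contains an open interval $I$. Since $K\subset\Sigma$, Lemma \ref{lem:res}(a) shows that no $Q_n$ is definite on a subinterval of $I$. So, off finitely many points of $I$, the index of $Q_n$ is $1$ or $2$. As $E$ increases through a point, the index changes by the number of eigenvalues with a pole there, minus the number with a zero. By strict monotonicity,
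\begin{equation}\label{eq:semi}
\text{at no point of $I$ is $Q_n$ or $Q_n^{-1}$ finite and semidefinite.}
\end{equation}

\subsection{Zeros and poles}

\begin{lemma}\label{lem:poles}
\begin{enumerate}
\item[(a)] Each open interval $J\subset I$ contains a pole of $Q_n$ for all large $n$.
\item[(b)] Suppose that $w_n\ne-1$, and that exactly one eigenvalue of $Q_n$ has a pole at $E_0\in I$. Then $D_n>0$ just to the left of $E_0$. The other two eigenvalues are nonzero at $E_0$ and have opposite signs.
\item[(c)] Suppose that $w_n\ne1$, and that exactly one eigenvalue of $Q_n$ vanishes at $E_0\in I$. Then $D_n^\vee>0$ just to the right of $E_0$. The other two eigenvalues are finite at $E_0$ and have opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that infinitely many $Q_n$ have no pole in $J$. Their eigenvalues preserve the upper half-plane, and are bounded at $E=i$ by Lemma \ref{lem:res}(b). By the Herglotz representation they are locally bounded on $(\C\setminus\R)\cup J$. Pass to a locally uniform limit. By Lemma \ref{lem:res}(b), the limits of $u_n$ and $v_n$ vanish identically, while that of $d_n$ does not. So $\mu_n\to0$ along a subsequence at some point of $J$, contrary to $J\subset K$.

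(b) After a change of gauge, let $q_0$ be the eigenvalue with the pole. Then
\[
(d,u,v)=\tfrac13q_0\,(1,-1,-1)+O(1),\qquad D=\tfrac13q_0\,(2+P+P^{-1})+O(1).
\]
The matrix $2+P+P^{-1}$ is positive definite because $P^3\ne-1$. Since $q_0\to+\infty$ from the left, the first assertion follows.

The leading terms in \eqref{eq:sector} cancel, so $Q'$ is finite at $E_0$. The matrix $D^{-1}(v+uP^{-1})$, which extends a function from the corners to the midpoints, stays bounded. The form $Q'$ is the sum of three copies of $Q$ evaluated on this extension. If $q_1,q_2\ge0$ at $E_0$, then $Q\ge-o(1)$ as $E\uparrow E_0$, and so $Q'(E_0)\ge0$. If $q_1,q_2\le0$, letting $E\downarrow E_0$ gives $Q'(E_0)\le0$. Both contradict \eqref{eq:semi}.

(c) Apply the same argument to the dual pair, with left and right exchanged.
\end{proof}

If some $w_n$ equals $\pm1$, then all later ones equal $1$. This happens exactly when $\alpha+\beta$ is a dyadic rational. We treat this case first.

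\subsection{The case where $\alpha+\beta$ is a dyadic rational}

We only consider levels at which $w_n=1$. Call $E_0\in I$ a \emph{plain zero} of $Q_n$ if $Q_n(E_0)$ is finite and has exactly one zero eigenvalue. By Lemma \ref{lem:poles}(b), the index increases at every pole. Between two consecutive poles it must decrease, which can only happen at a plain zero. So plain zeros exist for large $n$, by Lemma \ref{lem:poles}(a).

We claim that $z_n\in i\R\setminus\{0\}$ at every plain zero. Let $q_0=0$ there, and put $r_j=1/q_j$ for $j=1,2$. Then $r_1r_2<0$ by \eqref{eq:semi}. Suppose that $r_1+r_2\ne0$, that is, $d\ne0$. Then \eqref{eq:w1} gives
\[
q_0'=0,\qquad r_1'=\tfrac13(r_1+4r_2),\qquad r_2'=\tfrac13(4r_1+r_2).
\]
So $r_1+r_2$ is multiplied by $\frac53$, while $|r_1-r_2|$ is unchanged. Iterating, we reach a first level at which $r_1r_2\ge0$. If $r_1r_2>0$ this contradicts \eqref{eq:semi}. If $r_1r_2=0$ it contradicts Lemma \ref{lem:poles}(b). Hence $d=0$. Then $|z|=|u|\ne0$, and $x=0$ by \eqref{eq:detQ}. This proves the claim.

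By Proposition \ref{prop:pieces} and Corollary \ref{cor:cover}, $I$ therefore contains a piece over $[-\rho_*/2,\rho_*/2]$ of height as small as we like. By \eqref{eq:cot}, one eigenvalue on this piece is $y(\eps+\tan(\kappa/6))$, and the other two are finite and nonzero. The first one changes sign, so the piece contains a plain zero. But $x\ne0$ on a piece, which contradicts the claim.

\subsection{The case where $\alpha+\beta$ is not a dyadic rational}\label{sec:nondyadic}

Now $w_n\ne\pm1$ for all $n$. The index cannot jump by two or more. With Lemma \ref{lem:poles}(b),(c), this shows that
\begin{equation}\label{eq:one}
\text{at each point of $I$, at most one eigenvalue of $Q_n$ lies in $\{0,\infty\}$.}
\end{equation}
So zeros and poles alternate. The index is $1$ from a zero to the next pole, and $2$ from a pole to the next zero.

Moreover $z_n$ is finite and nonzero on $I$. Where $Q_n$ is finite this follows from \eqref{eq:semi}, because $u=0$ makes $Q$ scalar and $z=0$ makes $\adj Q$ vanish. At a pole it follows from \eqref{eq:one} and the formula
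\[
z=-\frac{q_1q_2+\zeta q_2q_0+\zeta^2q_0q_1}{q_0+\zeta q_1+\zeta^2q_2}.
\]

Call a pair $(Q,\Phi)$ \emph{regular} if $Q$, $D$ and $D^\vee$ are finite and invertible at every step of its orbit. The pair $(Q_n(E),\Phi_n)$ is regular for all but countably many $E$. Suppose that a regular pair has index $1$ and that its orbit reaches an unbalanced step. We give it the \textbf{label} $\mathsf R$ if $D>0$ at the first unbalanced step, and $\mathsf L$ otherwise. All nearby regular pairs have the same label.

For a pair coming from $E\in I$, \eqref{eq:index} gives $\ind D+\ind D^\vee\in\{1,2\}$ at that step. The two indices are not both $1$, so exactly one of them is $0$. In this case the label is $\mathsf L$ if and only if $D^\vee>0$.

\begin{lemma}\label{lem:label}
Let $J\subset I$ be an interval on which $Q_n$ is finite, invertible and of index $1$, and on which $x_n<0$. Then all regular points of $J$ have the same label. If the left endpoint of $J$ is a zero of $Q_n$ in $I$, this label is $\mathsf L$. If the right endpoint is a pole of $Q_n$ in $I$, it is $\mathsf R$.
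\end{lemma}

\begin{proof}
The labels exist by Proposition \ref{prop:mono}. The last two assertions follow from the first and Lemma \ref{lem:poles}. So it suffices to show that the label is constant near each $E_*\in J$, regular or not.

Let $k\ge n$ be the first level which is not balanced at $E_*$. Near $E_*$ the levels $n,\dots,k-1$ remain balanced. By Proposition \ref{prop:mono}, $Q_k(E_*)$ is invertible of index $1$, and $x_k(E_*)\ne0$. By \eqref{eq:pole}, $Q_{k+1}$ has a pole at $E_*$ if $D_k(E_*)$ is singular. By duality it has a zero if $D_k^\vee(E_*)$ is singular. By \eqref{eq:one} at most one of these happens. If neither does, the label is plainly constant near $E_*$.

Suppose that $D_k(E_*)$ is singular. Then $\ind D_k^\vee$ is constant near $E_*$, while $\ind D_k+\ind D_k^\vee$ drops from $2$ to $1$. If $\ind D_k^\vee=0$, the label is $\mathsf L$ on both sides. If $\ind D_k^\vee=1$, then $D_k>0$ on the right. On the left, level $k$ is balanced and $D_{k+1}>0$ by Lemma \ref{lem:poles}(b). So the label is $\mathsf R$ on both sides.

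Suppose that $D_k^\vee(E_*)$ is singular. Then $\ind D_k$ is constant, while the sum rises from $1$ to $2$. If $\ind D_k=0$, the label is $\mathsf R$ on both sides. If $\ind D_k=1$, then $D_k^\vee>0$ on the left. On the right, level $k$ is balanced and $D_{k+1}^\vee>0$ by Lemma \ref{lem:poles}(c). So the label is $\mathsf L$ on both sides.
\end{proof}

Take $n$ so large that $Q_n$ has two poles in $I$. By Lemma \ref{lem:label}, $x_n$ cannot be negative all the way from a zero to the next pole. So $x_n$ is not negative throughout $I$. By the symmetry \eqref{eq:sym} it is not positive throughout $I$ either. Hence $z_n\in i\R\setminus\{0\}$ at some point of $I$.

Proposition \ref{prop:pieces} now gives pieces $J_i\subset I$ of levels $n_i$ and width $\ell_0$, with heights tending to $0$. Put $N_i=n_i+m_0$. We pass to a subsequence, and apply \eqref{eq:sym} if necessary, so that $x<0$ on all the pieces, $y$ has a fixed sign, and $\Phi_{N_i}\to\Phi_*$ modulo $2\pi$.

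By Corollary \ref{cor:cover}, for large $i$ the interval $J_i$ contains pieces of level $N_i$ over all closed arcs of length at most $\rho_*$. On them $x_{N_i}<0$. After division by $|y_{N_i}|$ they approach the family $Q^*(\theta)$ given by
\[
z=\pm i,\qquad p=-e^{i(\theta-\Phi_*)} .
\]
By \eqref{eq:cot}, $Q^*$ has a zero at $p=-1$ and a pole at $p=1$. It has index $1$ on one of the two open half circles between these points, say $\Gamma$, and index $2$ on the other.

On the invariant circle, away from $\theta=0$, decimation fixes $z$ and sends $p$ to $-\bar wp^2$. With $u^3=|u|^3e^{ia}$ we have there $\Delta=-2|u|^3(\cos3a+\cos(\Phi-a))$, which has finitely many zeros. In view of Lemma \ref{lem:dual}, the pair $(Q^*(\theta),\Phi_*)$ is therefore regular for all but countably many $\theta$. Since angles are doubled at each step, the orbits which never reach index $2$ start in a nowhere dense set. Thus a dense subset of $\Gamma$ carries labels.

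Choose labeled points $\theta^1,\dots,\theta^r$, ordered from the zero of $Q^*$ to its pole, which cut $\Gamma$ into arcs shorter than $\rho_*/2$. Fix $i$ large. On the piece over the arc from $\theta^l$ to $\theta^{l+1}$, the triple $Q_{N_i}$ is finite, invertible and of index $1$. By Lemma \ref{lem:label}, $\theta^l$ and $\theta^{l+1}$ have the same label.

Next take the piece over an arc which runs from slightly beyond the zero of $Q^*$ to $\theta^1$. It contains no pole, but it contains points of index $2$. So a point over $\theta^1$ is joined to a zero by an interval of index $1$ inside this piece. By Lemma \ref{lem:label}, $\theta^1$ has label $\mathsf L$. The same argument at the pole shows that $\theta^r$ has label $\mathsf R$. This contradiction completes the proof of Proposition \ref{prop:nowhere}. \qed

\subsection{Proofs of Theorems \ref{thm:julia} and \ref{thm:cantor}}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
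By Propositions \ref{prop:perfect} and \ref{prop:nowhere}, $K$ is a Cantor set. Removing countably many points from it leaves a dense subset. So Lemma \ref{lem:basic}(c) gives
\[
\sigma_{\rm dyn}(\alpha,\beta)=\{1-E/2:E\in K\}.
\]
The remaining assertions are Lemma \ref{lem:res} and Propositions \ref{prop:isolated} and \ref{prop:generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:julia}]
Suppose that the orbit does not terminate. If it is bounded, then $E\in K\subset\Sigma$. If it is not, then by Lemma \ref{lem:basic}(c) some $Q_n(E)$ is definite and $H_n^\circ(E)$ is invertible. So $E\notin\Sigma$ by Lemma \ref{lem:res}(a). This proves the second assertion.

Let $\mathcal B=\{(\alpha,\beta,\lambda):\lambda\in\sigma(\alpha,\beta)\}$. By Lemma \ref{lem:res}, a point lies outside $\mathcal B$ if and only if, for some $n$, $H_n^\circ$ is invertible and $Q_n$ is definite. This is an open condition in all three variables. So $\mathcal B$ is closed, and $\overline{\cK(\cU)}\subset\mathcal B$.

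Conversely, let $(\alpha,\beta,\lambda)\in\mathcal B$ and $\eta>0$. There is a finitely supported $f$ with $\|(\cL_\infty-\lambda)f\|<\eta\|f\|$, and this inequality persists for nearby fluxes. By Theorem \ref{thm:cantor} we can choose nearby fluxes for which $\sigma=\sigma_{\rm dyn}$. For these, $\sigma_{\rm dyn}$ comes within $\eta$ of $\lambda$. Hence $\mathcal B=\overline{\cK(\cU)}$.

Finally, $\cK(\cU)$ has empty interior because its slices are nowhere dense. So $\overline{\cK(\cU)}=\cJ(\cU)$.
\end{proof}

\section{Hausdorff dimension of the spectrum}\label{sec:dim}

By \eqref{eq:shadow}, an orbit stays near the circle as long as the sums $S_m$ do not cancel $1/\eps$. We show that one close passage by $\theta=0$ can correct the sum accumulated over a long stretch, and that this costs few steps.

Iterating Lemma \ref{lem:model}(a), and using $|h_\Phi(t)|\le\pi/\|t\|$, gives the following \emph{regrowth property}. An arc of length $\ell\le\ell_0$ has a subarc which is $\ell/21$-clear for some $m=O(\log(1/\ell))$ steps, whose image has length at least $2\ell_0$, and on which $|S_m|\le C_1/\ell$. Here $C_1$ is an absolute constant.

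\begin{lemma}\label{lem:steer}
There is an absolute constant $C$ with the following property. Let $M\ge2$, a flux $\Phi$ and a sign $\pm$ be given. Every arc of length $\ell_0$ has a subarc which is $(CM)^{-1}$-clear for some $m\le C\log M$ steps, whose image has length at least $2\ell_0$, and on which $\pm S_m\ge M$.
\end{lemma}

\begin{proof}
Write $\gamma_j=\cos(4^j\Phi)$. Since $\gamma_{j+1}=1-8\gamma_j^2+8\gamma_j^4$, one of any two consecutive $|\gamma_j|$ is at least $\frac14$. Choose $k\ge m_0$ which maximizes $0.9^k|\gamma_k|$. Then
\[
k\le m_0+14,\qquad|\gamma_k|\ge\tfrac15,\qquad|\gamma_{k+j}|\le0.9^{-j}|\gamma_k|\quad(j\ge0).
\]

Fix $j_0\geq2$ with $2^{j_0}\ge40C_1$. Let $B$ be a large constant and let $r_0$ be small, both depending on $j_0$. Let $c_j$ be the position at time $k+j$ of a model orbit which is at $0$ at time $k$. Thus $c_0=0$ and $c_1=4^k\Phi$. By the pigeonhole principle there is $r\in\{r_0B^{-2i}:0\le i\le j_0\}$ such that no $\|c_j\|$ with $j<j_0$ lies in $(r/B,rB)$. Put
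\[
Z=\{j<j_0:\|c_j\|\le r/B\},\qquad\gamma=\sum_{j\in Z}2^{-j}\gamma_{k+j}.
\]
Note that $0\in Z$. If $1\notin Z$, then
\[
|\gamma|\ge|\gamma_k|\Bigl(1-\sum_{j\ge2}1.8^{-j}\Bigr)\ge0.06 .
\]
If $1\in Z$, then $\|4^k\Phi\|\le r_0$. All terms of $\gamma$ are then positive, and the same bound holds.

Let $t_k=t$ with $r\le|t|\le2r$. The points $t_{k+j}=c_j+2^jt$, $j<j_0$, are at distance at least $r/2$ from $0$. Up to an error $O_{j_0}(B^{-1}+r_0)$, the product $t\,h_{4^{k+j}\Phi}(t_{k+j})$ equals $2^{1-j}\gamma_{k+j}$ if $j\in Z$, and $0$ otherwise. So on one of the arcs $[r,2r]$ and $[-2r,-r]$, these $j_0$ steps contribute at least $1/(20r)$ with the required sign.

By Lemma \ref{lem:model}(b), we can reach that arc at time $k$ along a $\rho_k$-clear subarc. These first steps contribute $O(1)$. At time $k+j_0$ the image has length $2^{j_0}r$. Regrowth then contributes at most $C_12^{-j_0}/r\le1/(40r)$ in absolute value. It remains to take $r_0=c/M$ with $c$ a small absolute constant.
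\end{proof}

\begin{lemma}\label{lem:block}
For each integer $L\ge2$ there is $\rho>0$ with the following property. Let a flux $\Phi$ and a sign $\pm$ be given. Every arc of length $\ell_0$ has $2^L$ disjoint closed subarcs, each of which is $\rho$-clear for some number $m\in[L,L+C\log L]$ of steps, has image of length at least $2\ell_0$, and satisfies $\pm S_m\ge1$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Put $\delta=\ell_0/(8L)$. The points of the circle which are not $2\delta$-clear for $L$ steps have total length at most $4L\delta=\ell_0/2$. Divide the arc into $8L2^L$ parts of length $2^{-L}\delta$. At least half of them contain a $2\delta$-clear point, and these parts are $\delta$-clear. Select $2^L$ disjoint ones.

On each of them $|S_L|=O(L^2)$, and the image after $L$ steps has length $\delta$. Apply the regrowth property, and then Lemma \ref{lem:steer} with $M$ a large multiple of $L^2$.
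\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We first find a point on the circle. If $\alpha\notin\{0,\frac12\}$, then $z_0=E+e^{2\pi i\alpha}$ lies in $i\R\setminus\{0\}$ at $E=-\cos2\pi\alpha$. If $\alpha=0$ and $\beta\notin\{0,\frac12\}$, then $w_0\ne\pm1$, and Lemma \ref{lem:z} gives
\[
z_1(E)=(E+1)\frac{2E+w_0-2}{2E+w_0},\qquad z_1(\tfrac12)=\frac32\cdot\frac{w_0-1}{w_0+1}\in i\R\setminus\{0\}.
\]
The case $\alpha=\frac12$ follows by \eqref{eq:sym}.

Fix $L$, take $\rho$ from Lemma \ref{lem:block}, and let $\eta<1$ be small in terms of $L$. By Proposition \ref{prop:pieces} there is a piece of width $\ell_0$ and height $\eta$. Apply Lemma \ref{lem:block} with the sign of $\eps$ on this piece. By \eqref{eq:shadow}, over each of the $2^L$ subarcs the quantity $1/|\eps|$ has increased after the $m$ steps. We obtain $2^L$ disjoint subpieces, again of width $\ell_0$ and height $\eta$. Repeat this indefinitely, and let $X$ be the resulting compact set.

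Where $|\eps_n|\le1$ we have $|d_n|\le|x_n|+|u_n|\le|y_n|+|u_n|\le2|u_n|$. So each point of $X$ has $\mu_n\ge\frac12$ for infinitely many $n$. By Lemma \ref{lem:basic}(b), $X\subset K$.

By Lemma \ref{lem:normal}, the differential of $(\theta,\eps)\mapsto(\theta',\eps')$ at $\eps=0$ is ${\rm diag}(2,1)$. All the steps used above have $\|\theta\|\ge\rho/2$ and $|\eps|\le2\eta$. For small $\eta$ the norm of the differential is therefore at most $2+1/L$ at each of them. Put $\Lambda=(2+1/L)^{L+C\log L}$. On a piece of generation $i$ we get $|\dot\theta|=O(\Lambda^i)$. As an interval of energies, such a piece thus has length at least $c\Lambda^{-i}$.

Take a probability measure on $X$ which gives mass $2^{-iL}$ to each piece of generation $i$. An interval shorter than $c\Lambda^{-i}$ meets at most two of these pieces. The mass distribution principle yields
\[
\dim_HK\ge\frac{L\log2}{(L+C\log L)\log(2+1/L)} .
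\]
Letting $L\to\infty$ completes the proof.
\end{proof}

\section{Open questions}\label{sec:open}

\subsubsection*{Lebesgue measure}

Theorems \ref{thm:cantor} and \ref{thm:dim} leave one basic question about the size of the spectrum, which we have not been able to answer.

\begin{openquestion}
Does $\sigma(\alpha,\beta)$ have Lebesgue measure zero for all fluxes?
\end{openquestion}

We expect so, for the following heuristic reason. By \eqref{eq:shadow}, near the circle $1/\eps_n$ resembles a random walk with Cauchy increments. Such a walk is recurrent, though only barely, so almost every orbit should eventually leave the vicinity of the circle. A proof would have to control the correlations between successive close passages by $\theta=0$, as well as the orbits far from the circle.

\subsubsection*{Spectral type}

Without a field the spectrum is pure point, with finitely supported eigenfunctions \cite{Tep}. By Theorem \ref{thm:cantor} this mechanism is absent for almost all fluxes.

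\begin{openquestion}
What is the spectral type of $\cL_\infty^{(\alpha,\beta)}$ for typical $(\alpha,\beta)$?
\end{openquestion}

\end{document}
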